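\documentclass[prl,twocolumn,nofootinbib,amsmath,amssymb]{revtex4-1}
\usepackage{bm}
\newcommand{\im}{\mathrm{i}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\rmf}{\mathrm{f}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Hr}{H_{\mathrm{rot}}}
\newcommand{\Dm}{\Delta_{\min}}

\begin{document}

\title{Quark-hadron continuity by an explicit local deformation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Quark-hadron continuity requires that the color-flavor locked (CFL) phase and the baryon superfluid be the same quantum phase. The absence of topological order is only a necessary condition for this, and it has been argued that a gravitational theta angle $\theta_g=\pi$ of the CFL phase forces a transition. We construct a deformation between the two states in $SU(3)$ Hamiltonian lattice gauge theory with dynamical quarks and a diquark field. It is local, and it preserves flavor, baryon number, parity and time reversal. The low-energy spectrum, including the Nambu-Goldstone mode, is exactly constant along it. We also show, without a mean-field approximation, that unbroken parity forces $\theta_g=0$. The value $\theta_g=\pi$ belongs to pseudoscalar pairing, which has higher energy at asymptotic densities. The proposed obstruction is therefore absent for the scalar CFL phase.
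\end{abstract}

\maketitle

\section{Introduction}

Whether cold hadronic matter can turn into quark matter without a phase transition is a basic question of quantum chromodynamics (QCD), and it bears on the interior of neutron stars~\cite{ASRS}. With three degenerate flavors, quark matter at very high density is in the color-flavor locked (CFL) phase~\cite{ARW}. Its symmetry breaking pattern is that of octet baryons paired in the flavor-singlet ${}^1S_0$ channel. This observation led to the conjecture of {\it quark-hadron continuity}~\cite{SW}.

At zero temperature, equal symmetry is not enough. Two ground states are in the same quantum phase if one is obtained from the other by a finite-time evolution with a local, symmetric generator~\cite{HW,CGW}. Both topological order and symmetry-protected topological (SPT) order can obstruct such an evolution.

The first possibility was raised by the $\mathbb{Z}_3$ Aharonov-Bohm (AB) phase of CFL vortices~\cite{CSY}. Hirono and Tanizaki showed that the associated two-form symmetry is unbroken, so that there is no topological order~\cite{HT,HT2}. They suggested that a local deformation between the two states exists, but did not construct one. Hayashi found that the AB phase interpolates between the two regimes of a bosonic lattice model~\cite{Hayashi}. In related Abelian models, it was left open whether a change of the AB phase implies a bulk transition~\cite{CJSY}. The classic continuity theorem~\cite{FS} does not decide these questions, since it concerns gapped theories without fermions.

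The second possibility involves the quarks. Dumitrescu and Hsin argued that the CFL phase is a gapless SPT phase with gravitational theta angle $\theta_g=\pi$, and that this leads to a transition at finite density~\cite{DH}. On the other hand, Nishida had found earlier that the free-quasiparticle winding number vanishes for parity-even pairing, and is nonzero for parity-odd pairing~\cite{Nishida}.

In this paper, we prove that a deformation exists in a lattice gauge theory with dynamical quarks. We give a family of local Hamiltonians $H(s)$, $0\le s\le1$, which keeps flavor, baryon number, parity and time reversal. The ground state of $H(0)$ is a confining superfluid of paired baryons, and that of $H(1)$ is a CFL state of paired quarks. The spectrum below a fixed energy is independent of $s$. This excludes all obstructions between these two states at once, without having to list them. We then return to continuum QCD, and show that a state with unbroken ordinary parity has $\theta_g=0$.

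\section{Symmetry of color flavor locking with quarks}

We take three degenerate flavors at $\theta=0$ on a periodic cubic lattice of unit spacing, in the Hamiltonian formalism. Each link carries $U_{xy}=U_{yx}^\dagger\in SU(3)$ and its electric field $E_{xy}$. Each site carries a Dirac quark $q_x$, written as a $3\times3$ color-flavor matrix, and a diquark $\Phi_x\in U(3)$. As in Refs.~\cite{HT,Hayashi}, the diquark is an independent field with frozen modulus. Color $g_x$, flavor $v\in SU(3)_\rmf$ and quark number act as
\begin{equation}
q_x\to \rme^{\im\alpha}g_xq_xv^t,\qquad
\Phi_x\to \rme^{2\im\alpha}g_x^*\Phi_xv^\dagger ,
\end{equation}
and $U_{xy}\to g_xU_{xy}g_y^\dagger$. Physical states obey the Gauss law.

We use the Dirac matrices $\alpha_i,\beta$ in the Dirac representation and set $\Theta=\im\Sigma_2$. This real antisymmetric matrix equals $C\gamma_5$ up to sign, and
\begin{equation}
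\Theta\alpha_i^*\Theta^{-1}=-\alpha_i,\qquad \Theta\beta^*\Theta^{-1}=\beta .
\label{eq:Theta}
\end{equation}
Parity $\mathsf P$ maps $q_x\to\beta q_{-x}$, $\Phi_x\to\Phi_{-x}$ and $U_{xy}\to U_{-x,-y}$, so that $\mathsf P^2=1$. Time reversal $\mathsf T$ is antiunitary. It maps $q\to\Theta q$ and fixes the entries of $U$ and $\Phi$ as operators. We call an operator {\it symmetric} if it commutes with all these transformations and with lattice translations and rotations.

It is convenient to use the gauge-invariant fields
\begin{equation}
\rme^{\im\varphi_x}=\det\Phi_x,\quad
b_x=\Phi_x^tq_x,\quad
\Omega_{xy}=\Phi_x^tU_{xy}\Phi_y^* .
\end{equation}
The first is the dibaryon order parameter. The second is a flavor octet plus singlet with baryon number one, which is the identification of quarks with baryons made in Ref.~\cite{SW}. It obeys canonical anticommutation relations, because $\Phi_x$ is unitary. The third satisfies
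\begin{equation}
\det\Omega_{xy}=\rme^{\im\delta_{xy}},\qquad \delta_{xy}=\varphi_x-\varphi_y \bmod 2\pi .
\end{equation}
Substituting $q=\Phi^*b$, we find $q_x^\dagger U_{xy}q_y=b_x^\dagger\Omega_{xy}b_y$ and
\begin{equation}
\Phi^*_{cf}\,\varepsilon_{cc'c''}\varepsilon_{ff'f''}\,q^t_{c'f'}\Theta q_{c''f''}
=\rme^{-\im\varphi}\,b^t\Theta Db ,
\label{eq:yukawa}
\end{equation}
where $(Db)_{af}=\delta_{af}\tr b-b_{fa}$. The real symmetric $9\times9$ matrix $D$ equals $2$ on the singlet and has eigenvalues $\pm1$ on the octet. Thus $D^2\ge1$, and the scalar CFL coupling is identical to a ${}^1S_0$ pairing of the baryons $b$.

To describe the Nambu-Goldstone (NG) boson, let $N_x$ generate $\Phi_x\to\rme^{\im a/3}\Phi_x$, $q_x\to\rme^{-\im a/3}q_x$. This shifts $\varphi_x$ by $a$ and fixes $b$ and $U$. The baryon number is $\sum_x(2N_x+b_x^\dagger b_x)$, up to a constant. The spectrum of $N_x$ lies in $\mathbb{Z}/3$, and we let $n_x$ be the integer nearest to $N_x$. Since $\rme^{\im\varphi_x}$ changes $N_x$ by one unit, the pairs $(n_x,\rme^{\im\varphi_x})$ are ordinary quantum rotors. We set
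\begin{equation}
\Hr={u\over2}\sum_x(n_x-\bar n)^2-\rho\sum_{\langle xy\rangle}\cos\delta_{xy},
\end{equation}
with integer $\bar n$. Every representation of the rotor algebra with integer $n_x$ is a sum of copies of the standard one. Hence $\Hr$ is bounded below by the ground-state energy $E_0$ of the standard rotor model. The ground state $\psi(\varphi)$ of that model is unique, and has long-range order for large $\rho/u$~\cite{WPS}.

\section{Derivation of a deformation between baryon and quark superfluids}

The NG boson is gapless, so we cannot apply adiabatic continuation to the whole system. We instead apply it to quarks and gluons at fixed $\varphi$. This requires a gap in {\it every} configuration, including those with vortices.

We start with the quarks. For link matrices $F_{xy}=F_{yx}^\dagger$, define the Wilson-Dirac operator
\begin{eqnarray}
(\xi[F]b)_x&=&[\beta(M+3)-\mu]\,b_x\nonumber\\
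&&-{1\over2}\sum_{i,\pm}(\beta\pm\im\alpha_i)F_{x,x\pm\hat\imath}\,b_{x\pm\hat\imath}.
\end{eqnarray}
Here $M$ equals $m_8$ on the octet and $m_1$ on the singlet, so it commutes with $D$. With the Nambu spinor $\Xi=(b,\Theta b^{\dagger t})$ and Eq.~(\ref{eq:Theta}), the paired Hamiltonian is
\begin{equation}
K={1\over2}\Xi^\dagger\cH\,\Xi,\quad
\cH=\begin{pmatrix}\xi[F]&\Delta D\rme^{\im\varphi}\\ \Delta D\rme^{-\im\varphi}&-\xi[F^*]\end{pmatrix}.
\label{eq:BdG}
\end{equation}
For $F=\Omega$ and $m_1=m_8$, it describes minimally coupled quarks with the interaction (\ref{eq:yukawa}). For $F=1$, it describes color-singlet baryons. We let $m_8$, $m_1$, $\mu$ and $\Delta>0$ interpolate linearly in $s$ between arbitrary hadronic and quark values. We write $\Dm$ for the smaller of the two values of $\Delta$.

The key step is to consider the auxiliary hopping
\begin{equation}
J_{xy}={1\over2}\left(1+\det\Omega_{xy}\right).
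\end{equation}
It is a number, and it satisfies
\begin{equation}
J_{xy}\rme^{\im\varphi_y}={1\over2}(\rme^{\im\varphi_x}+\rme^{\im\varphi_y})=\rme^{\im\varphi_x}J_{xy}^* .
\end{equation}
Therefore $\xi[J]D\rme^{\im\varphi}=D\rme^{\im\varphi}\xi[J^*]$. The off-diagonal blocks of $\cH^2$ cancel for $F=J$, and
\begin{equation}
\cH^2=\operatorname{diag}\left(\xi[J]^2,\ \xi[J^*]^2\right)+\Delta^2D^2\ \ge\ \Delta^2 .
\label{eq:anderson}
\end{equation}
This is a form of Anderson's theorem~\cite{Anderson} that holds for arbitrary $\varphi$.

We use the physical hoppings near the classical vacuum $\Omega=1$, and $J$ far from it. Let $\epsilon=\Dm/24$. Let $0\le\eta(t)\le1$ be smooth, with $\eta=1$ for $t\le\epsilon/2$ and $\eta=0$ for $t\ge\epsilon$. On each link we set
\begin{eqnarray}
F_s&=&J+(1-s)\,\eta(|1-\det\Omega|)\,(1-J)\nonumber\\
&&{}+s\,\eta(\|\Omega-1\|_2)\,(\Omega-J),
\label{eq:F}
\end{eqnarray}
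where $\|\cdot\|_2$ is the Hilbert-Schmidt norm. As a function of $\Omega$, $F_s$ commutes with flavor rotations, with the adjoint and with complex conjugation. The resulting Hamiltonian $K_s$ is therefore symmetric.

Since $|1-\det\Omega|\le\sqrt3\,\|\Omega-1\|_2$, the operator norm of $F_s-J$ is at most $2\epsilon$. There are six hopping directions, and $\|\beta\pm\im\alpha_i\|=2$. Replacing $J$ by $F_s$ thus changes $\cH$ by at most $12\epsilon$ in norm. From Eq.~(\ref{eq:anderson}), we obtain
\begin{equation}
|\cH_s|\ge\Dm/2\quad\text{for all }U,\ \Phi\text{ and }0\le s\le1 .
\label{eq:gap}
\end{equation}

We also need a reference point. For $-1\le s\le0$, put $r=1+s$ and
\begin{equation}
\cH_s=(1-r)\Dm\tau_3+r\cH_0 ,
\end{equation}
where $\tau_3$ acts on the Nambu index. The same argument gives $|\cH_s|\ge r\Dm/2$. We also have $|\cH_s|\ge\Dm-r(\Dm+\|\cH_0\|)$. One of the two bounds is effective at each $r$. On all of $[-1,1]$ we therefore have $\Gamma_0\le|\cH_s|\le\Gamma$, with positive constants independent of the fields and the volume. At $s=-1$, the ground state is the Fock vacuum $|0\rangle$, annihilated by all components of $q$.

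We now transport this state, following Kato~\cite{Kato}. With $\sigma_s=\operatorname{sgn}\cH_s$ and a dot for $\partial_s$, define
\begin{equation}
\dot W_s=A_sW_s,\quad A_s={1\over4}\Xi^\dagger\dot\sigma_s\sigma_s\Xi,\quad W_{-1}=1 .
\label{eq:W}
\end{equation}
From $\sigma^2=1$ it follows that $\dot\sigma\sigma$ is anti-Hermitian and that $[\frac12\dot\sigma\sigma,\sigma]=\dot\sigma$. Hence $W_s$ is unitary and maps $\Xi^\dagger\tau_3\Xi$ to $\Xi^\dagger\sigma_s\Xi$. In every background, $W_s|0\rangle$ is then the ground state of $K_s$. We call its energy $\mathcal E_s[U,\Phi]$.

To see that $A_s$ is local, we expand as for the overlap operator~\cite{HJL}:
\begin{equation}
\sigma={\cH\over\Gamma}\sum_{k\ge0}4^{-k}\binom{2k}{k}\left(1-{\cH^2\over\Gamma^2}\right)^k .
\label{eq:series}
\end{equation}
The $k$th term has norm at most $(1-\Gamma_0^2/\Gamma^2)^k$. Its range is $2k+1$, both in the fermion indices and in its dependence on $U$ and $\Phi$. Derivatives with respect to $s$ or to the fields only bring down powers of $k$. Thus $A_s$, $\mathcal E_s$ and their derivatives are sums of bounded terms with exponential tails. The series has real coefficients, so $A_s$ inherits every symmetry of $K_s$, including $\mathsf T$.

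Next we treat the gluons. On each link $\ell$, consider
\begin{equation}
h_\ell={g^2\over2}E_\ell^2-s\kappa\operatorname{Re}\tr\Omega_\ell ,\qquad 0\le s\le1 .
\end{equation}
The second term is the covariant gradient energy of $\Phi$. At fixed $\Phi$, this is a Schr\"odinger operator on the compact connected manifold of unitary matrices with $\det\Omega=\rme^{\im\delta}$. By the Perron-Frobenius theorem, it has a unique normalized positive ground state $\chi_s(\Omega)$, with energy $e_s(\delta)$. Both are smooth in $s$ and $\delta$. The gap is positive and continuous on the compact set of $(s,\delta)$, so it has a lower bound $\gamma_g>0$. By uniqueness, $\chi_s$ is invariant under flavor rotations and under $\Omega\to\Omega^\dagger$ and $\Omega\to\Omega^*$.

At $s=0$ we have $\chi_0=1$. Define an operator on $U_\ell$, at fixed $\Phi$ and $q$, by
\begin{equation}
\dot V_\ell=\big(|\dot\chi_s\rangle\langle\chi_s|-|\chi_s\rangle\langle\dot\chi_s|\big)V_\ell,\quad V_\ell|_{s=0}=1 .
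\end{equation}
It is unitary, and maps $\chi_0$ to $\chi_s$ because $\langle\dot\chi_s|\chi_s\rangle=0$. These operators commute on different links, and their product $V_s$ is symmetric. No cube root of $\det\Omega$ enters, so the $\mathbb{Z}_3$ holonomy of vortices causes no singularity.

The deformation is
\begin{eqnarray}
H(s)&=&W_s\Big[V_s\Hr V_s^\dagger+\sum_\ell\big(h_\ell-e_s(\delta_\ell)\big)\Big]W_s^\dagger\nonumber\\
&&{}+K_s-\mathcal E_s .
\label{eq:H}
\end{eqnarray}
It is symmetric by construction. For its locality we use the Lieb-Robinson bound~\cite{NSY}: finite-time evolution by a sum of bounded, fermion-even terms with exponential tails maps local operators to operators with exponential tails, uniformly in the volume. The unbounded momenta $E_\ell$ and $n_x$ have bounded, localized commutators with the generators. Conjugation therefore only shifts them by bounded operators with exponential tails.

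We can find the low-energy spectrum of $H(s)$ exactly. Let $S_s=W_sV_s$, and write
\begin{equation}
S_s^\dagger H(s)S_s=\Hr+R_s .
\end{equation}
Let $\Pi_\ell$ project onto $E_\ell^2=0$, and let $\Pi_q$ project onto $|0\rangle$. The link $\ell$ contributes to $R_s$ a term that annihilates $\Pi_\ell$ and is at least $\gamma_g(1-\Pi_\ell)$. By Eq.~(\ref{eq:gap}), the quarks contribute a term that annihilates $\Pi_q$ and is at least $\frac12\Dm(1-\Pi_q)$. Here we used that $V_s$ commutes with $\Pi_q$. With $\Pi=\Pi_q\prod_\ell\Pi_\ell$, we get
\begin{equation}
R_s\Pi=0,\qquad R_s\ge\gamma\,(1-\Pi),
\end{equation}
where $\gamma=\min(\gamma_g,\Dm/2)$ does not depend on the volume.

The operator $\Hr$ commutes with $\Pi$. Physical states in the range of $\Pi$ are gauge-invariant functions of $\Phi$ alone, that is, functions of $\varphi$. On them, $\Hr+R_s$ is the standard rotor model. On the orthogonal complement, it is at least $E_0+\gamma$. We conclude that {\it below $E_0+\gamma$, the spectrum of $H(s)$ is that of the rotor model, with the same multiplicities, for every $s$.} The ground state is
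\begin{equation}
|\Psi_s\rangle=\psi(\varphi)\prod_\ell\chi_s(\Omega_\ell)\;W_s[U,\Phi]\,|0\rangle .
\label{eq:state}
\end{equation}

Both $S_s$ and $\Pi$ commute with $\rme^{\im\varphi_x}$. All ground-state correlation functions of the order parameter, at any times, are therefore independent of $s$. In particular, the condensate and the NG dispersion do not change. Finally, $\dot S_sS_s^\dagger$ and its derivatives are sums of bounded terms with exponential tails. Each $s$-derivative of the expectation value of a bounded local operator is given by nested commutators with these sums, and is bounded uniformly in the volume. There is no phase transition of any finite order.

\section{The two ends and the Aharonov-Bohm phase}

At $s=0$, neither $K_0$ nor $W_0$ depends on $U$. Each $E_\ell^2$ is conserved, and it vanishes in the ground state. A fundamental flux string costs $2g^2/3$ per link, as in strong-coupling confinement. For $m_8<\mu<m_1$, only the baryon octet has a Fermi sea. For slowly varying $\varphi$ we have $F_0=1$, and $K_0$ is the BCS Hamiltonian for flavor-singlet ${}^1S_0$ pairing. This is the hadronic superfluid.

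At $s=1$, we take $m_1=m_8<\mu$, with large $\kappa/g^2$ and $\rho/u$. Let us check that the fields are then close to the CFL vacuum. At a maximum of $\operatorname{Re}\tr\Omega$ with fixed determinant, the three eigenphases have equal sines. They are either all equal, or of the form $(\vartheta,\vartheta,\pi-\vartheta)$. The second case gives only $\operatorname{Re}\tr\Omega\le1$. For $|\delta|\le\pi$ the maximum is thus $3\cos(\delta/3)$, and for $|\delta|<\pi$ it is attained only at $\Omega=\rme^{\im\delta/3}\bm1$.

A trial wave packet of width $w$ around this maximum costs $O(g^2/w^2+\kappa w^2)$. Optimizing $w$ shows that the mean of $3\cos(\delta/3)-\operatorname{Re}\tr\Omega$ is $O(g/\sqrt\kappa)$. A product of wave packets for the rotors similarly gives $\langle1-\cos\delta\rangle=O(\sqrt{u/\rho})$. Together,
\begin{equation}
\langle\|\Omega_\ell-1\|_2^2\rangle=O\big(g/\sqrt\kappa+\sqrt{u/\rho}\big).
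\end{equation}
Color is locked to flavor, and the plaquette tends to its weak-coupling value. With probability tending to one, a given link lies in the region where $F_1=\Omega$. There $K_1$ is exactly the Hamiltonian of minimally coupled CFL quarks, with gaps $\Delta$ and $2\Delta$. The ratio $\Delta/\mu$ may be arbitrarily small, so the BCS regime is included.

The state (\ref{eq:state}) also has the expected AB phase. At fixed $\varphi$ the links are independent, and flavor symmetry gives $\langle\Omega_\ell\rangle=z(\delta_\ell)\bm1$. The fields $\Phi$ cancel around a loop $C$ that uses no link twice, so
\begin{equation}
\Big\langle\tr\prod_{\ell\in C}U_\ell\Big\rangle_\varphi=3\prod_{\ell\in C}z(\delta_\ell).
\end{equation}
For small $s\kappa/g^2$, first-order perturbation theory gives $z\simeq s\kappa/2g^2$, and the phase is trivial. For large $s\kappa/g^2$ and $|\delta_\ell|<\pi$, we have $z\to\rme^{\im\delta/3}$. A loop around a minimal vortex then has the phase $\rme^{2\pi\im/3}$ of Refs.~\cite{CSY,HT}. This is the interpolation found in Ref.~\cite{Hayashi}, now along a path that is proved to cross no transition.

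\section{Parity and the gravitational theta angle}

The construction conflicts with the assignment of $\theta_g=\pi$ to the CFL phase. We resolve this with an argument that applies directly to continuum QCD.

Give the NG boson a small mass by a parity-even dibaryon source. The state is then gapped, and it has no topological order~\cite{HT}. We use the standard description of such states by unitary invertible field theories~\cite{KTTW,FH}. The angle $\theta_g$ is the coefficient of one sixteenth of the signature of spacetime. It is measured by the phase $\rme^{-\im\theta_g}$ of the partition function on the K3 surface. We take a regulator that preserves $\mathsf P$.

Suppose that $\mathsf P$ and rotations are unbroken. Combining $\mathsf P$ with a rotation by $\pi$ gives a reflection $\mathsf R$ with
\begin{equation}
\mathsf R^2=\mathsf P^2\,(-1)^F=(-1)^F .
\label{eq:R}
\end{equation}
A theory with such a reflection is defined on $\mathrm{Pin}^-$ manifolds~\cite{Witten}. The phase of its partition function is a $\mathrm{Pin}^-$ bordism invariant~\cite{KTTW,FH}. In four dimensions, this bordism group vanishes~\cite{KT}. Thus K3 is a boundary, and
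\begin{equation}
\theta_g=0 .
\label{eq:theta0}
\end{equation}
No quasiparticle description was used. The result applies equally to the vacuum, the ${}^1S_0$ baryon superfluid and the scalar CFL phase. It is the interacting counterpart of the vanishing winding number of Ref.~\cite{Nishida}.

Pseudoscalar pairing, $\Theta\to\Theta\gamma_5$, escapes this argument. Its dibaryon condensate is odd under $\mathsf P$. The unbroken parity is $\mathsf P'=\mathsf P\rme^{\im\pi Q/2}$, where $Q$ is the quark number. Now $\mathsf P'^2=(-1)^F$, the reflection squares to one, and the relevant group is $\Omega_4^{\mathrm{Pin}^+}=\mathbb{Z}_{16}$. Each of the nine modes has winding number $\pm1$ when $\mu$ exceeds the quark mass~\cite{Nishida}. The total is odd, which gives $\theta_g=\pi$. Correspondingly, Eq.~(\ref{eq:anderson}) fails, because $\gamma_5$ does not commute with $\beta$.

Both states preserve a parity and a time reversal, and they are degenerate in the chiral limit without instantons. One must therefore determine which of them QCD selects. It is known that masses and instantons favor the scalar one~\cite{PR}. Since this sign decides the issue, we check it at weak coupling.

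Let $\Delta_\pm$ be the amplitudes for pairing a quark of helicity $\pm$ with its time-reversed partner. Scalar pairing has $\Delta_+=\Delta_-$, and pseudoscalar pairing has $\Delta_+=-\Delta_-$. One-gluon exchange scatters a pair through a vertex and its time reverse. In the antitriplet channel, it thus gives an attractive coefficient times the squared modulus of the vertex. For spinors $u_h(\bm p)$ of mass $m$ and energy $E$ on the Fermi surface,
\begin{eqnarray}
u_{h'}^\dagger(\bm p')\,\bm\alpha\,u_h(\bm p)&\propto&h+h',\nonumber\\
|u_{-h}^\dagger(\bm p')\,u_h(\bm p)|^2&=&(m/E)^2\sin^2(\vartheta/2),
\end{eqnarray}
where $\vartheta$ is the scattering angle. Only electric exchange flips helicity. It contributes $-c\operatorname{Re}\tr\Delta_+^\dagger\Delta_-$ to the energy, with $c>0$, and this is minimized by $\Delta_+=\Delta_-$.

The magnitude was computed in Refs.~\cite{SS,Schafer}. For a mass matrix $\hat m=m\bm1$, the shift of the energy density of the scalar state is
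\begin{equation}
-{3\Delta^2\over4\pi^2}\left[(\tr\hat m)^2-\tr\hat m^2\right]+\mathrm{c.c.}=-{9m^2\Delta^2\over\pi^2}.
\end{equation}
The pseudoscalar state has the opposite shift. At asymptotic densities, with equal positive masses and $\theta=0$, QCD therefore has scalar pairing, and Eq.~(\ref{eq:theta0}) applies. On this point our conclusion differs from that of Ref.~\cite{DH}.

\section{Implication for quark-hadron continuity}

The operator $S_1S_0^\dagger$ maps the hadronic state to the CFL state, and it is a finite-time evolution with a local, symmetric generator. The two states are thus in the same quantum phase in the sense of Refs.~\cite{HW,CGW}. Any invariant of that equivalence takes the same value on both, whether it involves flavor, $\mathsf P$, $\mathsf T$ or lattice symmetries. Indeed, both are equivalent to $\psi(\varphi)|0\rangle$, an ordinary Bose superfluid of dibaryons.

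The spectral argument did not use the form of $\Hr$. It still holds if $\Hr$ includes a dibaryon source, or terms that force vortices into the ground state. Along our path there is consequently no transition on vortices either, although such transitions occur in other models~\cite{HHK}.

Let us state what $H(1)$ is. It is the gauged Ginzburg-Landau Hamiltonian with quarks, modified so that the Born-Oppenheimer state (\ref{eq:state}) is exact. The hopping is altered at large fields, the energies $e_s$ and $\mathcal E_s$ are subtracted, and the momenta are shifted by local connection terms. There is no plaquette term, and no kinetic term for the $SU(3)$ part of $\Phi$. We have not proved stability under undoing these modifications. Applying the lattice result to QCD assumes that our two end states represent its hadronic and CFL phases. Equation~(\ref{eq:theta0}) does not rely on this assumption.

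\section{Breaking $SU(3)_\rmf$ flavor symmetry}

Unequal condensates replace $\kappa\tr\Omega$ by $\tr(\hat\kappa\,\Omega)$, with $\hat\kappa$ diagonal and positive. The Perron-Frobenius argument is unchanged. Unequal masses and gaps add on-site terms to $\cH_s$. If their norm is below $\Dm/4$, Eq.~(\ref{eq:gap}) holds with the bound $\Dm/4$. The whole construction then goes through, with $SU(3)_\rmf$ replaced by its unbroken subgroup.

For larger splittings we have a slightly weaker result. Consider a smooth path of finite-range quasiparticle Hamiltonians in the uniform background $\Omega=1$, $\varphi=0$, starting at $\cH_1$. Suppose that it stays gapped and keeps the remaining symmetries. Equations~(\ref{eq:W}) and (\ref{eq:series}) give a local generator for this background. Multiply its terms $b_x^\dagger b_y^\dagger$ by $(\rme^{\im\varphi_x}+\rme^{\im\varphi_y})/2$, and its terms $b_xb_y$ by the complex conjugate. The result is anti-Hermitian, local and symmetric for every $\varphi$.

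Conjugating $H(1)$ with this flow leaves the spectrum unchanged. In the uniform background, the quark state follows the ground state of the given path. In this sense, continuity extends until the quasiparticle gap closes~\cite{AKR} or a meson condensate changes the symmetry~\cite{BS,KKS}. The derivation of Eq.~(\ref{eq:theta0}) does not use flavor symmetry, so it holds for any masses as long as the state is invertible and $\mathsf P$ and rotations are unbroken.

\section{Summary and conclusions}

We have constructed a local, symmetric deformation from a confining superfluid of paired baryons to a CFL state of paired quarks, in a lattice gauge theory with dynamical quarks. The main ingredient is the identity (\ref{eq:anderson}), which keeps the quarks gapped in every configuration of the superfluid phase. The low-energy spectrum and the order-parameter correlations are constant along the path, while the AB phase of vortices changes. This realizes the deformation suggested in Ref.~\cite{HT}, and it excludes SPT obstructions as well as topological order.

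For continuum QCD, we have shown that unbroken ordinary parity implies $\theta_g=0$. The CFL state with $\theta_g=\pi$ is the pseudoscalar one. It has higher energy at asymptotic densities, and it differs from the ${}^1S_0$ superfluid already in its unbroken parity.

Our path is taken at fixed baryon number. Whether increasing the chemical potential in QCD follows a path without a transition remains a dynamical question, and a first-order transition is not excluded. Hadronic states with odd-parity pairing, such as ${}^3P_2$ neutron matter, have a different symmetry breaking pattern and need a separate analysis.

\end{document}
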